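\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cA{{\mathcal A}}
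\def\cJ{{\mathcal J}}

\title{Counting odd degree number fields with odd class number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 5$ be odd. We prove that, in each signature and with any prescribed completions at finitely many primes, there are
$\gg X^{\frac12+\frac1{n-3/2}}(\log X)^{-5}$
degree $n$ $S_n$-fields with absolute discriminant less than $X$ and odd class number. The previous exponent, due to Ho, Shankar, and Varma, was $\frac12+\frac1{n-1}$. The same bound holds for odd narrow class number in every signature with at least two complex places.

The fields arise from binary $n$-ic forms of height about $H$ that have a node at a prime of size nearly $H^{1/2}$. We bound the mean number of $2$-torsion ideal classes over this thin family. The main step is to count pairs of symmetric matrices subject to congruences whose modulus is much larger than their entries.
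\end{abstract}

\section{Introduction}

Fix an odd degree $n$ and a signature $(r_1,r_2)$. The heuristics of Cohen--Lenstra \cite{CL} and Cohen--Martinet \cite{CM}, as amended by Malle \cite{Malle}, predict that the $2$-torsion subgroup $\Cl_2(K)$ of the class group has mean size $1+2^{1-r_1-r_2}$ when the degree $n$ $S_n$-fields $K$ of this signature are ordered by discriminant. The number of these fields with $|\Disc(K)|<X$ should grow linearly, so one expects $\gg X$ of them to have odd class number. Bhargava \cite{Bh} proved this for $n=3$. For odd $n\geq5$, Ho, Shankar, and Varma \cite[Theorem~4]{HSV} obtained the lower bound
\begin{equation}\label{eq:HSV}
\gg X^{\frac{n+1}{2n-2}}=X^{\frac12+\frac1{n-1}}.
\end{equation}
Their fields are those whose ring of integers is the ring $R_f$ of an integral binary $n$-ic form $f$ of height $\ll X^{1/(2n-2)}$. The bound \eqref{eq:HSV} is the order of magnitude of the number of all such forms, so no further information about their class groups can improve the exponent. In this paper we improve it by controlling $2$-torsion in a larger family of fields.

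\medskip

We first describe the family. Throughout, $n=2g+1\geq5$. Let $U$ be the space of binary $n$-ic forms. For $f\in U(\Z)$ write $f(x)=f(x,1)=f_0x^n+\cdots+f_n$, let $\Delta(f)$ be the discriminant, and put $K_f=\Q[x]/(f(x))$. Given a prime $p$ and a class $r$ modulo $p$, we say that $f$ has a \emph{node at $(p,r)$} if
\[
p^2\mid f(r)\quad\text{and}\quad p\mid f'(r).
\]
The node is \emph{simple} if also $p\nmid f_0$ and $p^3\nmid\Delta(f)$. In that case $p$ exactly divides the index of $R_f$ in the maximal order of $K_f$.

A \emph{collection of local specifications} $\Sigma=(\Sigma_v)_v$ consists of a finite set $S$ of primes and the following sets.
\begin{itemize}
\item $\Sigma_\infty\subset U(\R)$ is a compact box with nonempty interior, on which $f_0\Delta(f)\neq0$ and $f$ has exactly $r_1$ real roots.
\item For $\ell\in S$, $\Sigma_\ell\subset U(\Z_\ell)$ is a nonempty compact open set on which $f_0\Delta(f)\neq0$. We require that every integral form lying in all of these sets has Galois group $S_n$.
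\item For $\ell\notin S$, $\Sigma_\ell$ is the set of $f\in U(\Z_\ell)$ for which $R_f$ is a maximal order.
\end{itemize}
For large $H$, put $M=H^{1/2}(\log H)^{-n-1}$. Let $\cP$ be the set of pairs $(p,r)$, with $M<p\leq 2M$ prime and $r\in\Z/p\Z$, such that
\begin{equation}\label{eq:round}
b\equiv ra \pmod p\quad\text{has no nonzero solution with }|a|,|b|\leq\sqrt p/2.
\end{equation}
Our family $\cF(H)$ is the set of triples $(f,p,r)$ in which $(p,r)\in\cP$, the form $f\in U(\Z)\cap H\Sigma_\infty$ has a simple node at $(p,r)$, and $f\in\Sigma_\ell$ for every prime $\ell\neq p$. Write $\Cl_2^+$ for the $2$-torsion in the narrow class group.

\begin{theorem}\label{thm:avg}
Let $n\geq5$ be odd and let $\Sigma$ be a collection of local specifications of signature $(r_1,r_2)$. As $H\to\infty$,
\begin{itemize}
\item[\rm (a)] the mean of $|\Cl_2(K_f)|$ over $\cF(H)$ is at most $1+2^{2-r_1-r_2}+o(1)$;
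\item[\rm (b)] the mean of $|\Cl_2^+(K_f)|$ over $\cF(H)$ is at most $1+2^{1-r_2}+o(1)$.
\end{itemize}
\end{theorem}

Imposing the node divides the number of forms by about $M$, and it divides the field discriminant by about $M^2$. The net effect is a gain, which gives our main result.

\begin{theorem}\label{thm:main}
Let $n\geq5$ be odd and let $r_1+2r_2=n$. For each prime $\ell$ in a finite set, fix an \'etale $\Q_\ell$-algebra $E_\ell$ of degree $n$. Consider the isomorphism classes of degree $n$ $S_n$-fields $K$ of signature $(r_1,r_2)$ with $K\otimes\Q_\ell\cong E_\ell$ for each of these primes. For large $X$:
\begin{itemize}
\item[\rm (a)] the number of such $K$ with $|\Disc(K)|<X$ and odd class number is
\[
\gg X^{\frac12+\frac1{n-3/2}}(\log X)^{-5};
\]
\item[\rm (b)] if $r_2\geq2$, the same bound holds for the number with odd narrow class number.
\end{itemize}
\end{theorem}

For example, the exponent rises from $3/4$ to $11/14$ for quintic fields, and from $2/3$ to $15/22$ in degree $7$. A field with odd narrow class number has units of all signatures, so we also obtain the following.

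\begin{corollary}
If $n\geq5$ is odd and $r_2\geq2$, then $\gg X^{\frac12+\frac1{n-3/2}}(\log X)^{-5}$ degree $n$ $S_n$-fields of signature $(r_1,r_2)$ with $|\Disc(K)|<X$ have units of every signature.
\end{corollary}

These results are unconditional. They do not reach the conjectured exponent $1$. Also, \cite{HSV} proves \eqref{eq:HSV} for the narrow class number when $r_2=1$, and we do not improve that case.

The method of \cite{HSV} has been extended to monogenic fields, including those of even degree, by Siad \cite{Siad1,Siad2}, and to forms with fixed leading coefficient by Swaminathan \cite{Sw}. These are smaller families and do not improve \eqref{eq:HSV}. With no condition on the class number, the lower bound \eqref{eq:HSV} is due to Bhargava, Shankar, and Wang \cite{BSW}. The idea of going past it by normalizing the rings of nodal forms is due to Patil \cite{Patil}. He obtained the exponent $\frac12+\frac1{n-4/3}$ for rings of rank $n$, and an exponent for fields which exceeds that of \eqref{eq:HSV} by $O(n^{-4})$. The exponent in Theorem~\ref{thm:main} is larger than both, so part of our task is to show that the fields exist.

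\medskip

As in \cite{HSV}, we use Wood's parametrization \cite{Wood2} to pass from ideal classes to $\SL_n(\Z)$-orbits on pairs $(A,B)$ of symmetric matrices. A typical reduced pair has entries of size $H^{1/n}$, while the node is a condition modulo $p^2$, which is almost $H$. It therefore cannot be treated as an ordinary congruence condition. We view $(A,B)$ instead as a bounded pair of real bilinear forms that is integral on a lattice $\Gamma$ of covolume $H^{1/2}$. The node provides a second lattice $\Lambda\supset\Gamma$, of index $p$, on which $pA$ and $B-rA$ are integral. For fixed $\Gamma$ and $\Lambda$ these conditions are linear, and their solutions are equidistributed when $\Lambda$ has no short vector. This is the typical situation as long as $\covol(\Lambda)=H^{1/2}/p$ is large. Most of the work lies in bounding the contribution of skew lattices $\Gamma$ and $\Lambda$. The resulting estimate is used twice: to sieve the forms, and to bound their class groups.

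Section~\ref{sec:param} contains the algebra. Section~\ref{sec:forms} counts nodal forms, and Section~\ref{sec:orbits} counts the orbits above them. We complete the sieve in Section~\ref{sec:sieve} and prove the main theorems in Section~\ref{sec:proof}. Implied constants may depend on $n$, on $\Sigma$, and on fixed test functions, but never on $(p,r)$.

\section{Parametrizations of $2$-torsion ideal classes}\label{sec:param}

\subsection{Orbits over a field}

Let $V$ be the space of pairs $F=(A,B)$ of symmetric $n\times n$ matrices, with the action $\gamma F=(\gamma A\gamma^t,\gamma B\gamma^t)$ of $\SL_n$. The \emph{invariant form} of $F$ is
\[
\pi(F)=(-1)^g\det(Ax-By).
\]
Let $k$ be a field of characteristic different from $2$. We call $F\in V(k)$ \emph{distinguished} if $A$ and $B$ have a common isotropic subspace of dimension $g$ in $k^n$.

Take $f\in U(k)$ with $f_0\Delta(f)\ne0$, and write $K_f=k[\theta]=k[x]/(f(x))$. For $\delta\in K_f^\times$ define bilinear forms on $K_f$ by
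\[
A_\delta(a,b)=\Tr\frac{\delta ab}{f'(\theta)},\qquad B_\delta(a,b)=\Tr\frac{\delta\theta ab}{f'(\theta)}.
\]
In the basis $1,\theta,\dots,\theta^{n-1}$ this pair has invariant form $\Nm(\delta)f_0^{-n-1}f$. If $\Nm(\delta)$ is a square, its invariant form is therefore $f$ in any basis whose determinant relative to the power basis is
\begin{equation}\label{eq:det}
\pm f_0^{g+1}\Nm(\delta)^{-1/2}.
\end{equation}
We use the following theorem; see \cite{Wood2,Wang}, \cite[\S\S2.4--2.5]{HSV}, and \cite[\S3.1]{BSW}.

\begin{thm}\label{thm:orbits}
This construction is a bijection from the classes $\delta\in K_f^\times/K_f^{\times2}$ of square norm to the $\SL_n(k)$-orbits on $\pi^{-1}(f)$. The stabilizer of a point is $\{\kappa\in K_f^\times:\kappa^2=1,\ \Nm(\kappa)=1\}$. An orbit is distinguished if and only if $\delta$ is a square. In that case the number of common isotropic $g$-dimensional subspaces is the order of the stabilizer.
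\end{thm}

If $f$ is irreducible, the stabilizer is thus trivial and there is at most one such subspace.

For a number field $K$ of degree $n$, let $\Sel(K)\subset K^\times/K^{\times2}$ be the group of classes with positive norm and even valuation at every prime. These classes have square norm. Let $\Sel^+(K)$ be the subgroup of totally positive classes. By \cite[Lemmas~2.3 and~2.4]{HSV}, applied to the maximal order,
\begin{equation}\label{eq:sel}
|\Sel(K)|=2^{r_1+r_2-1}|\Cl_2(K)|,\qquad |\Sel^+(K)|=2^{r_2}|\Cl_2^+(K)|.
\end{equation}

\subsection{Integral orbits}\label{sec:models}

Let $T$ be $\Z$ or $\Z_\ell$, and let $k$ be its fraction field. A \emph{model} of $(f,\delta)$ over $T$ is a $T$-lattice in $K_f$ on which $A_\delta$ and $B_\delta$ are integral and which has a basis of determinant \eqref{eq:det}. Each model gives an $\SL_n(T)$-orbit on $V(T)$ with invariant form $f$. Two models give the same orbit exactly when they differ by an element of the stabilizer in Theorem~\ref{thm:orbits}.

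Over $\Q$, the lattice spanned by any basis of determinant \eqref{eq:det} is a model at almost every prime. Replacing finitely many of its completions by arbitrarily chosen local models, including at all the remaining primes, produces a model over $\Z$.

\begin{lemma}\label{lem:max}
Let $f\in U(\Z_\ell)$ with $f_0\ne0$ and $R_f$ maximal. If $\delta\in R_f^\times$ has square norm, then $(f,\delta)$ has a model.
\end{lemma}

\begin{proof}
Put $\zeta_i=f_0\theta^i+\dots+f_{i-1}\theta$. There is a fractional ideal $I_f$ of $R_f$ whose $j$th power, for $0\leq j\leq n-1$, has basis $1,\theta,\dots,\theta^j,\zeta_{j+1},\dots,\zeta_{n-1}$; see \cite{Wood1} or \cite[\S2.1]{HSV}. On $I_f^{n-2}$, the functional $\Tr(\,\cdot\,/f'(\theta))$ is the coefficient of $\zeta_{n-1}$. Since $1,\theta\in I_f$, both forms are integral on $I_f^{g-1}$. The basis of this lattice has determinant $f_0^{g+1}$, and $\Nm(\delta)$ is a unit.
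\end{proof}

\subsection{Orbits above a node}

Let $p$ be an odd prime. We say that $(A,B)\in V(\Z)$ is \emph{singular at $(p,r)$} if there is a lattice $\Lambda\supset\Z^n$ of index $p$ such that
\begin{equation}\label{eq:sing}
pA\ \text{ and }\ B-rA\ \text{ are integral on }\Lambda.
\end{equation}
Choose coordinates in which $\Lambda=p^{-1}\Z\oplus\Z^{n-1}$, and put $C=B-rA$. Then \eqref{eq:sing} reads
\[
p\mid a_{11},\qquad p^2\mid c_{11},\qquad p\mid c_{1j}\quad(2\le j\le n).
\]
So for fixed $\Lambda$ it defines a sublattice of index $p^{n+2}$ in $V(\Z)$. Expanding $\det(A(x-r)-C)$ shows that $\pi(A,B)$ has a node at $(p,r)$.

\begin{prop}\label{prop:node}
Let $f\in U(\Z)$ be irreducible with a simple node at $(p,r)$. Then $f$ has no triple root modulo $p$. Moreover, there is a subgroup $\Sel_p(f)\subset\Sel(K_f)$ of index at most $2$ such that, for each $\delta\in\Sel_p(f)$, the pair $(f,\delta)$ has at least two models over $\Z_p$ that are singular at $(p,r)$.
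\end{prop}

\begin{proof}
Let $\cO$ be the maximal order of $K_f\otimes\Q_p$. Since $p\nmid f_0$, the completion of $R_f$ is $R=\Z_p[\theta]$. This ring is not regular at $(p,\theta-r)$. As $p^3\nmid\Delta(f)$, it has index $p$ in $\cO$, and $\cO$ is \'etale over $\Z_p$.

Write $R=\cO_1\times R_2$ and $\cO=\cO_1\times\cO_2$, where $R_2$ is the localization at $(p,\theta-r)$. The element $\theta-r$ is nilpotent in the reduced ring $\cO_2/p\cO_2$, so it vanishes there. Thus $R_2\subset\Z_p+p\cO_2$. Comparing indices shows that this is an equality and that $\cO_2$ has rank $2$. The first claim follows. It also follows that $f'(\theta)$ is a unit in $\cO_1$ and is $p$ times a unit in $\cO_2$.

Represent $\delta\in\Sel(K_f)$ locally by a unit $(\delta_1,\delta_2)$ of $\cO$. Let $\Sel_p(f)$ be the kernel of the character
\[
\delta\longmapsto\Nm_{\cO_2/\Z_p}(\delta_2)\in\Z_p^\times/\Z_p^{\times2}.
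\]
The forms $pA_\delta$ and $B_\delta-rA_\delta$ are integral on $\cO$. Modulo $p$, the form $pA_\delta$ has radical $\cO_1/p\cO_1$ and is nondegenerate on the plane $\cO_2/p\cO_2$. This plane is split when $\delta=1$, because $A_1$ is integral on $R$. Passing from $1$ to $\delta$ multiplies its discriminant by $\Nm(\delta_2)$. So for $\delta\in\Sel_p(f)$ it contains two isotropic lines.

The preimages of these lines in $\cO$ are sublattices of index $p$ on which $A_\delta$, and hence $B_\delta$, is integral. They have the same covolume as $R$, and \eqref{eq:det} is a unit, so they are models. They satisfy \eqref{eq:sing} with $\Lambda=\cO$.
\end{proof}

\subsection{Distinguished elements}

We recall the $Q$-invariant of \cite[\S3.2]{BSW}. Suppose that the top left $g\times g$ blocks of $A$ and $B$ vanish. The top right $g\times(g+1)$ block of $Ax-By$ has $g+1$ maximal minors, each a binary form of degree $g$. Let $Q(A,B)$ be the determinant of their matrix of coefficients. If the block is multiplied by $\gamma_1\in\GL_g$ on the left and $\gamma_2\in\GL_{g+1}$ on the right, then $Q$ is multiplied by
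\begin{equation}\label{eq:Q}
(\det\gamma_1)^{g+1}(\det\gamma_2)^g.
\end{equation}
Now let $F\in V(\Z)$ be distinguished, with $\pi(F)$ irreducible. We compute $|Q(F)|$ in any basis of $\Z^n$ whose first $g$ vectors span the unique common isotropic subspace of dimension $g$. By \eqref{eq:Q}, the result depends only on the $\SL_n(\Z)$-orbit of $F$.

The next lemma is a version of the lift constructed in \cite{BSW}. We need to know in addition that the lift is singular.

\begin{lemma}\label{lem:lift}
Let $p\ne q$ be odd primes, and let $f\in U(\Z)$ be irreducible with nodes at $(p,r)$ and $(q,s)$. There is a distinguished $F\in V(\Z)$, singular at $(p,r)$, with $\pi(F)=f$ and $|Q(F)|=pq$.
\end{lemma}

\begin{proof}
Put $m=pq$. An integral translation of $x$ preserves $|Q|$, so we may assume that $r=s=0$. Then $m\mid f_{n-1}$ and $m^2\mid f_n$. Since $m$ is odd, we can write $f_{n-1}=2am+bm^2$ and $f_n=cm^2$ with $a,b,c\in\Z$. Put $m_g=m$ and $m_i=1$ for $i<g$. Let $Ax-B$ be the Gram matrix of the quadratic form
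\[
2\sum_{i=1}^g v_i(m_iw_{i-1}-xw_i)+D(w)
\]
in the variables $v_1,\dots,v_g,w_0,\dots,w_g$, where
\[
D(w)=\sum_{j=0}^{g-1}(f_{2j}x+f_{2j+1})w_j^2+2aw_{g-1}w_g+(bx+c)w_g^2.
\]
The vector of signed maximal minors of the top right block is $\mu=\pm(x^g,x^{g-1},\dots,x,m)$. Hence $|Q|=m$ and $(-1)^g\det(Ax-B)=D(\mu)=f(x)$. The basis vector $e$ corresponding to $v_g$ is isotropic for both forms, and its row in $B$ is divisible by $m$. So \eqref{eq:sing} holds with $\Lambda=\Z^n+\Z e/p$.
\end{proof}

\subsection{Orbits over local fields}\label{sec:local}

In characteristic $0$, and over the locus $\Delta\ne0$, the map $\pi$ is \'etale locally trivial with fibre $\SL_n/(\Z/2\Z)^{n-1}$. Consequently $\SL_n(\Q_v)$ acts properly on the set of $F\in V(\Q_v)$ with $\Delta(\pi(F))\ne0$. Near any given form $f$ with $\Delta(f)\neq0$, all the orbits above $f$ have representatives varying continuously with $f$.

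Let $d\gamma$ be the Haar measure on $\SL_n(\R)$ for which $\SL_n(\Z)$ has covolume $1$, and put
\[
O(\phi,F)=\int_{\SL_n(\R)}\phi(\gamma F)\,d\gamma.
\]
Order the real roots of $f$. The real orbits above $f$ are then indexed by their \emph{sign} $\varepsilon\in\{\pm1\}^{r_1}$, the vector of signs of $\delta$. The $2^{r_1-1}$ vectors with product $1$ occur.

For each $\varepsilon$, choose a continuous compactly supported function $\psi\geq0$ on the open set of pairs of sign $\varepsilon$, positive at some point of each such orbit above $\Sigma_\infty$. Define $\phi^\varepsilon(F)=\psi(F)/O(\psi,F)$ if $F$ has sign $\varepsilon$ and $\pi(F)\in\Sigma_\infty$, and $\phi^\varepsilon(F)=0$ otherwise. This function is bounded, compactly supported, and continuous almost everywhere. It satisfies
\begin{equation}\label{eq:orb}
O(\phi^\varepsilon,F)=1\quad\text{whenever $F$ has sign $\varepsilon$ and $\pi(F)\in\Sigma_\infty$.}
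\end{equation}

\section{Counting binary $n$-ic forms with a node}\label{sec:forms}

Condition \eqref{eq:round} excludes at most $(p+\sqrt p)/2$ classes $r$. We put
\begin{equation}\label{eq:M}
Z=\frac{H^{1/2}}M=(\log H)^{n+1},\qquad
\cM=H^{n+1}\sum_{(p,r)\in\cP}p^{-3}\asymp\frac{H^{n+1}}{M\log M}\asymp H^{n+\frac12}(\log H)^n.
\end{equation}
Let $\cU(H)$ be the set of triples $(f,p,r)$ in which $(p,r)\in\cP$ and $f\in U(\Z)\cap H\Sigma_\infty$ has a node at $(p,r)$.

By Dedekind's criterion, $R_f$ is nonmaximal at a prime $q$ if and only if $f$ lies in the square of the maximal ideal at some closed point of $\mathbb P^1_{\Z_q}$. This is a condition modulo $q^2$, of density $1-(1-q^{-2})(1-q^{-3})=O(q^{-2})$; see \cite{BSW}. In particular $\prod_v\Vol(\Sigma_v)>0$.

\begin{prop}\label{prop:forms}
Fix $Y\geq2$, and let $H\to\infty$. Among the triples in $\cU(H)$:
\begin{itemize}
\item[\rm (a)] $\bigl(\Vol(\Sigma_\infty)\prod_{\ell\le Y}\Vol(\Sigma_\ell)+o(1)\bigr)\cM$ have $f\in\Sigma_\ell$ for all $\ell\leq Y$;
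\item[\rm (b)] $O(\cM/Y)$ have $R_f$ nonmaximal at some prime in $(Y,Z]$, uniformly in $Y$;
\item[\rm (c)] $o(\cM)$ have a node at $(p,r)$ that is not simple;
\item[\rm (d)] $o(\cM)$ have $R_f$ nonmaximal at some prime $q>Z$ such that $f$ has no node of the form $(q,s)$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $(p,r)$. The forms with a node at $(p,r)$ constitute a sublattice of index $p^3$ in $U(\Z)$ containing $p^2U(\Z)$, and $H/p^2\asymp Z^2$. Counting residue classes in the box $H\Sigma_\infty$ gives (a). For $q\leq Z$ we have $p^2q^2\ll H$, so a proportion $O(q^{-2})$ of these forms are nonmaximal at $q$. This gives (b).

For the other parts, choose the coefficients in order. Each of $f_0,\dots,f_{n-2}$ runs over an interval of length $\asymp H$. Then $f_{n-1}$ runs over $\asymp H/p$ terms of a progression modulo $p$, and $f_n$ over $\asymp Z^2$ terms of a progression modulo $p^2$.

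Write $f\equiv(x-r)^2u(x)\pmod p$. The polynomial $u$ corresponds bijectively to the residues of $f_0,\dots,f_{n-2}$. Hence $f_0u(r)\Delta(u)\not\equiv0\pmod p$ outside a proportion $O(1/p)$. Assume this, and write $f(r)=p^2c_0$ and $f'(r)=pc_1$. Then
\[
p^{-2}f(r+px)\equiv c_0+c_1x+u(r)x^2\pmod p,
\]
and by Hensel's lemma the node is simple unless $c_1^2\equiv4c_0u(r)\pmod p$. This excludes a proportion $O(Z^{-2})$ of the values of $f_n$, proving (c).

In (d) we have $q\ne p$. Either $q$ divides both $f_0$ and $f_1$, or it does not and $f$ has a repeated irreducible factor of degree at least $2$ modulo $q$. Since $f_0\ne0$, the first case accounts for a proportion $O(\sum_{q>Z}q^{-2})$.

For the second case we use Ekedahl's argument \cite{Ek,Bh2}. Let $G(f_0,\dots,f_{n-1})$ be the resultant of $\Delta$ and $\partial\Delta/\partial f_n$ with respect to $f_n$. It is a nonzero polynomial, so it vanishes for a proportion $O(p/H)$ of our forms. A form with two distinct multiple roots is a singular point of the hypersurface $\Delta=0$, so $q\mid G$. Once $f_0,\dots,f_{n-1}$ are chosen with $G\neq0$, this leaves $O(\log H)$ primes $q$. For each of them, $-f_n$ must be one of the at most $n-1$ critical values of $f-f_n$ modulo $q$. This holds for a proportion $O(q^{-1}+Z^{-2})$ of the values of $f_n$. The total proportion is $O(Z^{-1}\log H)=o(1)$.
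\end{proof}

To count $\cF(H)$, it remains to bound the triples with a second node at a prime $q>Z$. We do this in Section~\ref{sec:sieve}.

\section{Counting singular orbits of pairs of symmetric matrices}\label{sec:orbits}

Call $F\in V(\Z)$ \emph{admissible} if $\pi(F)$ is irreducible and either $F$ is not distinguished or $|Q(F)|\geq H^{1/2}$. Let $\nu(F)$ be the number of $(p,r)\in\cP$ such that $F$ is singular at $(p,r)$ and $p\nmid\det A$. For such a pair, $p$ divides $\Delta(\pi(F))$, and $r$ is one of at most $n$ roots of $\pi(F)$ modulo $p$. Since $p>H^{1/3}$, we have
\begin{equation}\label{eq:nu}
\nu(F)\ll1\quad\text{if $F$ is admissible and the coefficients of $\pi(F)$ are $O(H)$.}
\end{equation}

A \emph{test function} $\phi$ consists of a compactly supported function $\phi_\infty$ on $V(\R)$, together with $\SL_n(\Z_\ell)$-invariant functions $\phi_\ell$ on $V(\Z_\ell)$ for finitely many primes $\ell$. Each is required to be nonnegative, bounded, and continuous almost everywhere. Put $\phi_{\rm fin}=\prod_\ell\phi_\ell$ and $I(\phi)=\prod_v\int\phi_v$. Here $V(\Z)$ has covolume $1$ and $V(\Z_\ell)$ has volume $1$. Define
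\[
N(\phi;H)=\sum_{F}\nu(F)\,\phi_{\rm fin}(F)\,O(\phi_\infty,H^{-1/n}F),
\]
where $F$ runs over the admissible $\SL_n(\Z)$-orbits. This section proves the following estimate.

\begin{thm}\label{thm:count}
For every test function $\phi$ we have $N(\phi;H)\leq(I(\phi)+o(1))\,\cM$.
\end{thm}

Replacing each $\phi_\ell$ by its supremum on residue classes modulo a high power of $\ell$, we may assume that $\phi_{\rm fin}$ is periodic, with some fixed modulus $m_0$. We may also assume that $A$ and $B$ have operator norm less than $1$ on the support of $\phi_\infty$. Indeed, this is achieved by rescaling $\phi_\infty$ and multiplying $H$ by a constant. That changes $Z$ and the lower bound on $|Q|/H^{1/2}$ by constant factors, which will not matter.

\subsection{Averaging over lattices}

For a lattice $\Gamma\subset\R^n$, let $\Gamma^*$ be its dual, let $\Sym(\Gamma)$ be the lattice of real symmetric bilinear forms that are integral on $\Gamma$, and put $V(\Gamma)=\Sym(\Gamma)^2$. The covolume of $\Sym(\Gamma)$ is $\covol(\Gamma)^{-n-1}$. For $F\in V(\Gamma)$, let $F_\Gamma\in V(\Z)$ be its pair of Gram matrices in a basis of $\Gamma$. Since $n$ is odd, the $\SL_n(\Z)$-orbit of $F_\Gamma$ is well defined. Admissible elements have trivial stabilizer, so unfolding gives
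\begin{equation}\label{eq:unfold}
N(\phi;H)=\int\sum_{\substack{F\in V(\Gamma)\\ F_\Gamma\text{ admissible}}}\nu(F_\Gamma)\,\phi_{\rm fin}(F_\Gamma)\,\phi_\infty(F)\,d\Gamma,
\end{equation}
where $d\Gamma$ is the invariant probability measure on lattices of covolume $H^{1/2}$.

Any lattice $\Lambda$ has a Minkowski reduced basis, with $|e_1|\leq\dots\leq|e_n|$. Its \emph{profile} is the vector $x$ with $x_i=-\log|e_i|$, so that $x_1\geq\dots\geq x_n$. Write $y_+=\max(y,0)$, and put
\[
t(x)=\sum_ix_i,\qquad\xi(x)=\sum_i(x_i)_+,\qquad\sigma(x)=\sum_{i\leq j}(x_i+x_j)_+,\qquad h(x)=\sum_{i<j}(x_i-x_j).
\]
The vector $e_1$ is a shortest nonzero vector, the $|e_i|$ are comparable to the successive minima, and $\covol(\Lambda)\asymp e^{-t(x)}$. We use the following standard consequences of reduction theory \cite{Cassels,Siegel}.
\begin{itemize}
\item[(R1)] Any ball of bounded radius contains $\ll\prod_{i\le j}(1+|e_i||e_j|)\asymp\covol(\Lambda)^{n+1}e^{\sigma(x)}$ points of $\Sym(\Lambda)$.
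\item[(R2)] Any ball of bounded radius contains $\ll\covol(\Lambda)e^{\xi(x)}$ points of $\Lambda^*$.
\item[(R3)] Every nonzero sublattice of $\Lambda$ has covolume $\gg e^{-\xi(x)}$ in its span.
\item[(R4)] Among lattices of a given covolume, those with profile $x+O(1)$ have measure $\ll e^{-h(x)}$.
\end{itemize}

\subsection{Cutting off the cusp}

We say that $\Gamma$ lies in the \emph{main body} if its reduced basis satisfies $|e_1|\geq1$ and $|e_n|\leq H^{1/n}$, and in the \emph{cusp} otherwise. In the cusp we shall ignore the node, so we must save a factor larger than $M$ over $H^{n+1}$. The cusp estimate of \cite[Proposition~4.3]{HSV} saves $H^{1/n}$. The following inequality lets us save $H^{1/2}$, up to logarithms.

\begin{lemma}\label{lem:ineq1}
Suppose that $x_1\geq\dots\geq x_n$, that $x_1>0$, and that $x_i+x_{n-i}<0$ for $1\leq i\leq g$. Then
\[
2\sigma(x)-h(x)\leq\begin{cases}t(x)&\text{if }x_g\leq0,\\ \xi(x)+g\,t(x)&\text{if }x_g>0.\end{cases}
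\]
\end{lemma}

\begin{proof}
For $s>0$, let $v(s)$ have $i$th entry equal to the sign of $x_i$ if $|x_i|>s$, and $0$ otherwise. Then $x=\int_0^\infty v(s)\,ds$. The functions $t$, $h$, and $\xi$ commute with this integral, and $\sigma(x)\leq\int\sigma(v(s))\,ds$. It suffices to prove the relevant inequality for each nonzero $v=v(s)$.

Let $v$ have $a$ entries $1$, $z$ entries $0$, and $b$ entries $-1$, and put $d=b-a=-t(v)$. The hypotheses give $a\leq g$, $b\leq n-1$, and $d\geq1$. We have $\sigma(v)=a(a+1)+az$ and $h(v)=az+bz+2ab$. Therefore
\[
2\sigma(v)-h(v)=2a-d(n-d).
\]
Suppose that $x_g\le0$, so that $a<g$. We need $d(2a+z-1)\geq2a$. This is clear if $z\geq1$. If $z=0$, then $a\geq1$ and $d=n-2a\geq3$, and it holds again.

Suppose that $x_g>0$, so that $a+d=b\leq g+1$. Then $a\leq d(g+1-d)$, which rearranges to $2a-d(n-d)\leq a-gd$, as required.
\end{proof}

\begin{prop}\label{prop:cusp}
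The cusp contributes $O(H^{n+1/2}(\log H)^{n-1})=o(\cM)$ to \eqref{eq:unfold}.
\end{prop}

\begin{proof}
Suppose that $F$ contributes to \eqref{eq:unfold} at a lattice $\Gamma$ in the cusp, with profile $x$. Then $t(x)=-\frac12\log H+O(1)$. Whenever $x_i+x_j\geq0$, the integers $A(e_i,e_j)$ and $B(e_i,e_j)$ have absolute value less than $1$ and so vanish.

If $x_i+x_{n-i}\geq0$ for some $i\le g$, then the first $i$ rows of the pencil are supported in its last $i$ columns, and $\pi(F_\Gamma)$ is reducible. Hence $x_i+x_{n-i}<0$ for all $i\leq g$. Summing these inequalities gives $x_n>t(x)$, and also $x_1<-x_{n-1}\leq-x_n$. So all $x_i$ are $O(\log H)$, and the possible profiles are covered by $O((\log H)^{n-1})$ unit cubes. By \eqref{eq:nu}, (R1), and (R4), the cube containing $x$ contributes $\ll H^{n+1}e^{2\sigma(x)-h(x)}$. It remains to show that
\begin{equation}\label{eq:save}
2\sigma(x)-h(x)\leq-\tfrac12\log H+O(1).
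\end{equation}

If $x_1\leq0$, then $\sigma(x)=0$ and $x_n<-\frac1n\log H$. Now \eqref{eq:save} follows from $h(x)\geq t(x)-nx_n$. If $x_1>0\geq x_g$, it follows from Lemma~\ref{lem:ineq1}. Finally, if $x_g>0$, then $e_1,\dots,e_g$ span a common isotropic subspace, and $x_{g+1}<0$. Admissibility and \eqref{eq:Q} give
\[
H^{1/2}\ll|Q(F_\Gamma)|\ll\prod_{i\leq g}|e_i|^{g+1}\prod_{j>g}|e_j|^g=e^{-\xi(x)-gt(x)},
\]
and Lemma~\ref{lem:ineq1} again yields \eqref{eq:save}.
\end{proof}

\subsection{The main body: superlattices with a short vector}

Fix $(p,r)\in\cP$. For lattices $\Gamma\subset\Lambda$ of index $p$, with $\covol(\Gamma)=H^{1/2}$, put
\begin{align*}
\cA&=\{A\in\Sym(\Gamma):pA\in\Sym(\Lambda)\},\\
L&=\{(A,B):A\in\cA,\ B-rA\in\Sym(\Lambda)\}.
\end{align*}
If $\Lambda=\Gamma+\Z u/p$, then $\cA$ is the sublattice of index $p$ in $\Sym(\Gamma)$ defined by $p\mid A(u,u)$. We have $V(\Lambda)\subset L\subset V(\Gamma)$, and the reciprocal of the covolume of $L$ is
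\[
\rho=H^{n+1}p^{-n-2}.
\]
The pair $F_\Gamma$ is singular at $(p,r)$ exactly when $F\in L$ for some $\Lambda$.

There are $(p^n-1)/(p-1)$ choices of $\Lambda$ for each $\Gamma$, and the same number of choices of $\Gamma$ for each $\Lambda$. The group $\SL_n(\R)$ is transitive on the pairs $\Gamma\subset\Lambda$, so we may integrate over $\Lambda$ instead of $\Gamma$. Dropping admissibility, we see that the contribution of $(p,r)$ to the main body of \eqref{eq:unfold} is at most
\begin{equation}\label{eq:hecke}
\int\sum_{\substack{\Gamma\subset\Lambda\\ \Gamma\text{ in the main body}}}\ \sum_{F\in L}\phi_{\rm fin}(F_\Gamma)\,\phi_\infty(F)\,d\Lambda.
\end{equation}
Here $d\Lambda$ is the invariant probability measure on lattices of covolume $H^{1/2}/p\asymp Z$.

From now on $\Gamma$ lies in the main body and $x$ is the profile of $\Lambda$. For large $H$ we have
\begin{equation}\label{eq:range}
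t(x)=-\log Z+O(1)<0,\qquad x_n\geq-\tfrac1n\log H-O(1),\qquad x_1\leq\log p.
\end{equation}
The second bound holds because $\Lambda\supset\Gamma$, and the third because $pe_1\in\Gamma$. We first treat the case $x_1>0$, for which we need two lemmas.

\begin{lemma}\label{lem:A}
The number of $A\in\cA$ with $\|A\|<1$ is $\ll H^{(n+1)/2}p^{-1}e^{\xi(x)}$. If $e^{2\xi(x)}\ll p$, it is $\ll H^{(n+1)/2}p^{-1}$.
\end{lemma}

\begin{proof}
The lattice $\Gamma$ has no nonzero vector shorter than $1$, so $\Gamma^*$ has a basis of vectors of length $O(1)$. One of these, say $\alpha$, is not in $\Lambda^*$; that is, $p\nmid\alpha(u)$. The unit ball contains $\gg H^{1/2}$ vectors $\beta\in\Gamma^*$. By (R2) they represent $\gg pe^{-\xi(x)}$ cosets of $\Lambda^*$, so $\beta(u)$ takes this many values modulo $p$.

The forms $\alpha\otimes\beta+\beta\otimes\alpha$ are bounded, and they take the value $2\alpha(u)\beta(u)$ at $(u,u)$. They therefore represent $\gg pe^{-\xi(x)}$ cosets of $\cA$ in $\Sym(\Gamma)$. Translating by them gives this many disjoint copies of the set to be counted, all inside a ball of bounded radius. By (R1), that ball contains $\ll H^{(n+1)/2}$ points of $\Sym(\Gamma)$. This proves the first bound.

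For the second, it suffices to show that every nonzero symmetric matrix $\Xi$ in the dual of $\cA$, under the trace pairing, has $\|\Xi\|\gg1$. Indeed, transference then shows that all successive minima of $\cA$ are $O(1)$, so the unit ball contains $\ll\covol(\cA)^{-1}$ of its points.

For $\alpha\in\Gamma^*$ and $\beta\in\Lambda^*$ we have $\alpha\otimes\beta+\beta\otimes\alpha\in\cA$. Hence $2\Xi$ maps $\Lambda^*$ into $\Gamma$. In particular, its image $W$ is spanned by vectors of $\Gamma$. Being symmetric, $2\Xi$ is invertible on $W$ and factors through the orthogonal projection onto $W$. This projection maps $\Lambda^*$ onto the dual of $\Lambda\cap W$. Taking determinants on $W$, we find that
\[
\|2\Xi\|^{\dim W}\geq\covol(\Lambda\cap W)\covol(\Gamma\cap W).
\]
If $\Lambda\cap W=\Gamma\cap W$, the right side is $\gg1$ by (R3) for $\Gamma$. Otherwise it equals $p\covol(\Lambda\cap W)^2$, which is $\gg pe^{-2\xi(x)}\gg1$ by (R3) for $\Lambda$.
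\end{proof}

\begin{lemma}\label{lem:ineq2}
Suppose that $x_1\geq\dots\geq x_n$, that $t(x)<0$, and that exactly $k\geq1$ of the $x_i$ are positive. Then
\[
\sigma(x)+(\min(k,n-k)-1)\,\xi(x)\leq h(x)+t(x).
\]
If $k=1$, then also $\sum_{j=1}^n(x_1+2x_j)_+\leq h(x)+t(x)$.
\end{lemma}

\begin{proof}
Let $\omega_a$ have its first $a$ entries equal to $1/a$, let $\omega_b'$ have its last $b$ entries equal to $1/b$, and let their other entries be $0$. Separating the positive and negative entries of $x$, write
\[
x=\sum_{a\leq k}\alpha_a\omega_a-\sum_{b\leq n-k}\beta_b\omega'_b,\qquad\alpha_a,\beta_b\geq0.
\]
Here $\sum\alpha_a=\xi$ and $\sum\beta_b=\xi-t$, where $\xi=\xi(x)$ and $t=t(x)$. Thus
\[
x=\sum_{a,b}\frac{\alpha_a\beta_b}{\xi-t}\,(\omega_a-\omega_b')+\sum_b\frac{-t\beta_b}{\xi-t}\,(-\omega_b').
\]
The coefficients are nonnegative. They add up to $\xi$ in the first sum and to $-t$ in the second.

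The function $\sigma-h$ is convex and homogeneous of degree $1$, so we may estimate it term by term. At $-\omega_b'$ its value is $-(n-b)\leq-1$. At $\omega_a-\omega_b'$, with $z=n-a-b$, we have $\sigma=a+1+z+(b-a)_+$ and $h=2z+a+b$. There,
\[
\sigma-h=1-n+\max(a,b)\leq1-\min(k,n-k).
\]
The first inequality follows.

For the second, apply the same argument to $\sum_j(x_1+2x_j)_+-h(x)$. Its value at $-\omega_b'$ is again at most $-1$. Its value at $\omega_1-\omega_b'$ is $2-z-\min(b,2)$, which is at most $0$ because $z+b=n-1$.
\end{proof}

\begin{prop}\label{prop:skew}
If $x_1>0$, the number of $(A,B)\in L$ with $\|A\|,\|B\|<1$ is $\ll\rho\, e^{h(x)}/Z$.
\end{prop}

\begin{proof}
Let $k$ be the number of positive $x_i$. By \eqref{eq:range}, we have $1\leq k\leq n-1$ and $e^{t(x)}\asymp1/Z$. For a given $A$, the form $B$ lies in a fixed coset of $\Sym(\Lambda)$. By (R1), the number of choices for $B$ is
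\[
\ll H^{(n+1)/2}p^{-n-1}e^{\sigma(x)}.
\]

If $2\leq k\leq n-2$, the first bound of Lemma~\ref{lem:A} gives $\ll\rho\,e^{\sigma(x)+\xi(x)}$ pairs, and Lemma~\ref{lem:ineq2} completes the proof.

If $k=n-1$, then $\xi(x)\leq-x_n$, so $e^{2\xi(x)}\ll H^{2/n}\ll p$ because $n\geq5$. The second bound of Lemma~\ref{lem:A} gives $\ll\rho\,e^{\sigma(x)}$ pairs, and Lemma~\ref{lem:ineq2} applies again.

If $k=1$ we count differently. Since $|e_1|<1$, we have $e_1\notin\Gamma$, and so $\Lambda=\Gamma+\Z e_1$. For each $j$, the vector $(pA(e_1,e_j),pB(e_1,e_j))$ lies in the lattice $\{(a,b)\in\Z^2:b\equiv ra\bmod p\}$ and has length $\ll p|e_1||e_j|$. By \eqref{eq:round}, there are $\ll1+p|e_1|^2|e_j|^2$ choices for it. If two elements of $L$ have the same first row, then their difference vanishes on $e_1$ and is integral on $\Gamma$, so it is integral on $\Lambda$. As $|e_i|\geq1$ for $i\geq2$, the total number of pairs is
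\[
\ll\prod_{j=1}^n\bigl(1+p|e_1|^2|e_j|^2\bigr)\prod_{2\leq i\leq j}|e_i|^2|e_j|^2
\ll p^n\covol(\Lambda)^{2n+2}\exp\sum_{j=1}^n(2x_1+2x_j-\log p)_+.
\]
Here $p^n\covol(\Lambda)^{2n+2}=\rho$. Since $\log p\geq x_1$, the second inequality of Lemma~\ref{lem:ineq2} bounds the last sum by $h(x)+t(x)$.
\end{proof}

\subsection{The main body: completion of the count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The profiles satisfying \eqref{eq:range} are covered by $O((\log H)^{n-1})$ unit cubes. By Proposition~\ref{prop:skew} and (R4), the lattices $\Lambda$ with $x_1>0$ contribute
\[
\ll p^{n-1}\rho\,(\log H)^{n-1}/Z=o(p^{n-1}\rho)
\]
to \eqref{eq:hecke}.

Now suppose that $x_1\leq0$. Since $p\nmid m_0$, each residue class of $V(\Gamma)$ modulo $m_0$ meets $L$ in a coset of $m_0L$. The lattice $m_0L$ contains $m_0V(\Lambda)$, so its Voronoi cell has diameter $\ll e^{2x_1}$. On each of these cosets, the sum of $\phi_\infty$ is thus a multiple of a Riemann sum of mesh $O(e^{2x_1})$. It follows that the inner sum in \eqref{eq:hecke} is always $O(\rho)$, and that it is $(I(\phi)+o(1))\rho$ uniformly as $x_1\to-\infty$.

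The covolume of $\Lambda$ tends to infinity with $H$. So for any fixed $c$, the measure of the set where $x_1>-c$ tends to $0$. Hence \eqref{eq:hecke} is at most
\[
\frac{p^n-1}{p-1}\,(I(\phi)+o(1))\,\rho=(I(\phi)+o(1))\,H^{n+1}p^{-3},
\]
uniformly in $(p,r)$. Summing over $\cP$ and adding the bound of Proposition~\ref{prop:cusp} proves the theorem.
\end{proof}

\section{Sieving to forms with a single node}\label{sec:sieve}

We now finish the count begun in Section~\ref{sec:forms}. As in \cite{BSW}, we lift the unwanted forms to distinguished orbits, and then use the fact that distinguished orbits are locally rare.

\begin{thm}\label{thm:family}
We have $\#\cF(H)=\bigl(\prod_v\Vol(\Sigma_v)+o(1)\bigr)\cM$.
\end{thm}

\begin{proof}
Consider the triples in $\cU(H)$ for which $f$ is irreducible, $p\nmid f_0$, and $f$ has a node at some $(q,s)$ with $q>Z$ and $q\neq p$. By Proposition~\ref{prop:forms}, with $Y\to\infty$, it suffices to show that there are $o(\cM)$ of them.

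Lemma~\ref{lem:lift} attaches to each such triple a distinguished orbit above $f$ that is singular at $(p,r)$. This orbit is admissible, since $|Q|=pq>MZ=H^{1/2}$. Take $\phi_\infty=\sum_\varepsilon\phi^\varepsilon$. For each odd prime $\ell\leq Y$, put $\phi_\ell(F)=0$ if $F$ is not distinguished modulo $\ell$, and $\phi_\ell(F)=1$ otherwise. A rational isotropic subspace has an isotropic reduction, so $\phi_{\rm fin}=1$ on all our lifts. By \eqref{eq:orb} and Theorem~\ref{thm:count}, the number of triples is at most
\[
N(\phi;H)\leq(I(\phi)+o(1))\cM.
\]

For large $\ell$, a proportion $\gg1$ of the forms in $U(\F_\ell)$ have $f_0\Delta(f)\ne0$ and exactly two irreducible factors. By Theorem~\ref{thm:orbits}, above each of them lies a nondistinguished orbit of size $|\SL_n(\F_\ell)|/2$. Hence $\int\phi_\ell\leq1-c$ for some $c>0$ depending only on $n$. Therefore $I(\phi)\to0$ as $Y\to\infty$, and the theorem follows.
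\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The product of local volumes}

By compactness and \S\ref{sec:local}, there is an integer $d\geq1$, divisible only by primes of $S$, with the following property: for $\ell\in S$, every $\SL_n(\Q_\ell)$-orbit above $\Sigma_\ell$ meets $d^{-1}V(\Z_\ell)$. Replace $\Sigma_v$ by $d^n\Sigma_v$ for all $v\in S\cup\{\infty\}$. This multiplies the forms in $\cF(H)$ by $d^n$ and does not change their fields. We may thus assume that all these orbits have integral points.

For $f\in\Sigma_\ell$ with $f_0\neq0$, call a class $\delta$ of square norm a \emph{unit class} if it is represented by a unit of the maximal order of $K_f$. Every unit class has a model, by the preceding paragraph if $\ell\in S$ and by Lemma~\ref{lem:max} otherwise.

We weight integral orbits as in \cite[\S3]{BS}. If $F\in V(\Z_\ell)$ corresponds to such a form $f$ and a unit class $\delta$, let $\phi_\ell(F)$ be the reciprocal of the number of models of $(f,\delta)$. Otherwise let $\phi_\ell(F)=0$. By \S\ref{sec:local}, the number of models is finite, and $\phi_\ell$ is locally constant off the null set $\det A=0$. Let $\phi^{\varepsilon,Y}$ be the test function consisting of $\phi^\varepsilon$ and the $\phi_\ell$ with $\ell\leq Y$.

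\begin{lemma}\label{lem:vol}
For each sign $\varepsilon$ we have $\lim_{Y\to\infty}I(\phi^{\varepsilon,Y})=2^{r_2}\prod_v\Vol(\Sigma_v)$.
\end{lemma}

\begin{proof}
We follow \cite[\S6.1]{HSV}. Let $\omega$ generate the invariant top degree forms on $\SL_n$ over $\Z$. By \cite[Theorem~6.3]{HSV}, there is $\cJ\in\Q^\times$ such that, for $T=\R$ or $\Z_\ell$,
\[
\int_{V(T)}\phi=|\cJ|_v\int_{U(T)}\ \sum_{F\in\SL_n(T)\backslash\pi^{-1}(f)}\frac1{|\Stab_{\SL_n(T)}(F)|}\int_{\SL_n(T)}\phi(\gamma F)\,\omega(\gamma)\,df.
\]
The real stabilizer has order $2^{r_1+r_2-1}$. By \eqref{eq:orb},
\[
\int\phi^\varepsilon=|\cJ|_\infty\Vol_\omega(\SL_n(\Z)\backslash\SL_n(\R))\,2^{1-r_1-r_2}\Vol(\Sigma_\infty).
\]

Next let $f\in\Sigma_\ell$, and suppose that $K_f$ is a product of $j$ fields. The stabilizer over $\Q_\ell$ has order $2^{j-1}$. It acts on the models of $(f,\delta)$, and the stabilizer of a model is the corresponding stabilizer over $\Z_\ell$. So for each unit class, the sum of $\phi_\ell(F)/|\Stab_{\SL_n(\Z_\ell)}(F)|$ over its integral orbits is $2^{1-j}$. The units of the maximal order modulo squares form a group of order $2^j|2|_\ell^{-n}$. Since $n$ is odd, the norm maps this group onto $\Z_\ell^\times/\Z_\ell^{\times2}$. There are therefore $2^{j-1}|2|_\ell^{1-n}$ unit classes, and
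\[
\int\phi_\ell=|\cJ|_\ell\Vol_\omega(\SL_n(\Z_\ell))\,|2|_\ell^{1-n}\Vol(\Sigma_\ell).
\]
Now multiply over all places. By the product formula, and because $\SL_n$ has Tamagawa number $1$, the factor in front of $\prod_v\Vol(\Sigma_v)$ is $2^{n-1}\cdot2^{1-r_1-r_2}=2^{r_2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:avg}}

Fix $Y$ and take $H$ large. Let $(f,p,r)\in\cF(H)$, and let $\delta\neq1$ be an element of $\Sel_p(f)$ of sign $\varepsilon$. At each $\ell\neq p$ it gives a unit class, and so it has a model. Form models over $\Z$ by choosing any local model at each $\ell\leq Y$, either of the two models from Proposition~\ref{prop:node} at $p$, and fixed models at the other primes as in \S\ref{sec:models}.

The rational stabilizer is trivial, so these models give distinct $\SL_n(\Z)$-orbits. The orbits are singular at $(p,r)$, and they are admissible because $\delta\neq1$. Their weights $\prod_{\ell\leq Y}\phi_\ell$ add up to $2$. Hence
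\[
2\sum_{(f,p,r)\in\cF(H)}\#\{\delta\in\Sel_p(f):\delta\neq1,\ \delta\text{ has sign }\varepsilon\}\leq N(\phi^{\varepsilon,Y};H).
\]
Apply Theorems~\ref{thm:count} and~\ref{thm:family}, and then let $Y\to\infty$ using Lemma~\ref{lem:vol}. We find that the mean number of nontrivial elements of $\Sel_p(f)$ of each sign is at most $2^{r_2-1}+o(1)$.

There are $2^{r_1-1}$ signs, and $\Sel_p(f)$ has index at most $2$. So the mean of $|\Sel(K_f)|$ is at most $2+2^{r_1+r_2-1}+o(1)$, and the mean of $|\Sel^+(K_f)|$ is at most $2+2^{r_2}+o(1)$. The theorem now follows from \eqref{eq:sel}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

For $(f,p,r)\in\cF(H)$ we have $|\Delta(f)|\asymp H^{2n-2}$. The index of $R_f$ in the maximal order is $p$ times a bounded integer supported on $S$. Thus
\begin{equation}\label{eq:disc}
|\Disc(K_f)|\asymp H^{2n-2}M^{-2}=H^{2n-3}Z^2.
\end{equation}
We must check that the fields are not repeated too often. The first step of the proof below is an arithmetic analogue of the Castelnuovo--Severi inequality.

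\begin{prop}\label{prop:mult}
For large $H$, each number field arises from $O(1)$ elements of $\cF(H)$.
\end{prop}

\begin{proof}
Each form occurs in $O(1)$ triples, as in \eqref{eq:nu}. Let $f$ and $f^*$ be forms occurring in $\cF(H)$, with roots $\theta$ and $\theta^*$ generating the same field $K$. All conjugates of $\theta$ and $\theta^*$ are $O(1)$, by the choice of $\Sigma_\infty$.

Let $W_a$ be the $\Q$-span of the elements $\theta^i$ and $\theta^i\theta^*$ with $0\leq i\leq a$. If $W_{a+1}=W_a$, then $W_a$ is stable under $\theta$ and so equals $K$. Suppose that $\dim W_1=4$. Then $W_{n-3}=K$. By Gauss's lemma, the fractional ideals $\mathfrak a=\cO_K+\theta\cO_K$ and $\mathfrak a^*=\cO_K+\theta^*\cO_K$ have norm $\gg1/H$. The ideal $\mathfrak a^{n-3}\mathfrak a^*$ contains $n$ independent elements with bounded conjugates, so its covolume is $O(1)$. This gives $|\Disc(K)|^{1/2}\ll H^{n-2}$, contradicting \eqref{eq:disc}.

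Hence $1,\theta,\theta^*,\theta\theta^*$ are linearly dependent. It follows that $f^*=c\cdot(f\circ\gamma)$ for some $c\in\Q^\times$ and some invertible $2\times2$ matrix $\gamma$ with coprime integer entries. An element of $\PGL_2$ is determined continuously by the images of three distinct points. So for $v\in S\cup\{\infty\}$, the compactness of $\Sigma_v$ confines $\gamma$ to a fixed compact subset of $\PGL_2(\Q_v)$.

We claim that no prime $\ell\notin S$ divides $\det\gamma$. Let $j=v_\ell(\det\gamma)$. After changes of variables in $\GL_2(\Z_\ell)$, the form $f^*$ is a unit multiple of $\ell^{-s}f(\ell^jx,y)$ for some integer $s$. Therefore
\[
v_\ell(\Delta(f^*))-v_\ell(\Delta(f))=(n-1)(nj-2s).
\]
The left side lies in $\{0,\pm2\}$ and $n-1\geq4$. So $2s=nj$, and $j$ is even. Suppose that $j\geq2$. For $i\leq2$, the coefficient of $x^iy^{n-i}$ in $f$ is divisible by $\ell^{s-ij}$, and hence by $\ell^{n-2i}$. Then $R_f$ is nonmaximal at $\ell$, which forces $\ell=p$. But $f$ also has a triple root modulo $\ell$, contrary to Proposition~\ref{prop:node}. This proves the claim.

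The bounds at the primes of $S$ now give $|\det\gamma|\ll1$, and the bound at infinity shows that the entries of $\gamma$ are bounded. Given $f$ and $\gamma$, the scalar $c$ is determined up to sign by the content of $f^*$, which is bounded. So there are $O(1)$ possibilities for $f^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add three new primes to the given set, and call the result $S$. At the new primes, prescribe unramified algebras $E_\ell$ whose Frobenius elements are an $n$-cycle, an $(n-1)$-cycle, and a transposition. These conditions force the Galois group to be $S_n$. Each $E_\ell$ is defined by a separable polynomial of degree $n$ over $\Z_\ell$. By Krasner's lemma, this polynomial has a compact open neighbourhood $\Sigma_\ell$ on which $f_0\Delta(f)\neq0$ and $K_f\cong E_\ell$. Choose any box $\Sigma_\infty$ of the required signature.

Since $n\geq5$, we have $r_1+r_2\geq3$. A field with even class number has $|\Cl_2|\geq2$. By Theorem~\ref{thm:avg}(a), the class number is therefore odd for a proportion at least
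\[
1-2^{2-r_1-r_2}-o(1)\geq\tfrac12-o(1)
\]
of $\cF(H)$. If $r_2\geq2$, Theorem~\ref{thm:avg}(b) shows in the same way that the narrow class number is odd for a proportion at least $1-2^{1-r_2}-o(1)\geq\frac12-o(1)$. By Theorem~\ref{thm:family} and Proposition~\ref{prop:mult}, in either case we obtain $\gg\cM$ nonisomorphic fields.

Using \eqref{eq:disc}, choose $H$ with $H^{2n-3}Z^2\asymp X$ so that all of these fields have $|\Disc(K)|<X$. By \eqref{eq:M},
\[
\cM\asymp\frac{H^{n+1/2}Z}{\log H}\asymp X^{\frac{2n+1}{4n-6}}(\log X)^{-1-\frac{4(n+1)}{2n-3}}.
\]
Finally, $\frac{2n+1}{4n-6}=\frac12+\frac1{n-3/2}$, and $1+\frac{4(n+1)}{2n-3}<5$ for $n\geq5$.
\end{proof}

\end{document}
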